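\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sign}

\title{Testing Equivalence of Clustering in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether two datasets on the same $n$ subjects, drawn from two-component Gaussian mixtures with unknown means, have the same clustering structure. Gao and Ma found the exponent of the smallest detectable discrepancy for known means, and attained it adaptively in dimensions below $n^{1-\delta}$. We remove the restriction on the dimensions and determine the smallest detectable discrepancy up to a constant factor, assuming only that two effective signal-to-noise ratios stay away from zero. The known-mean phase diagram persists in dimensions $o(n\log n)$ and changes beyond that range. For testing exact equality we find the limit of the minimax error throughout the critical window. The lower bounds rest on a comparison between high-dimensional and one-dimensional data that holds for every hypothesis about the labels.
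\end{abstract}

\section{Introduction}

Pooling several datasets in a cluster analysis presumes that they divide the subjects in the same way. Gao and Ma \cite{GM} formulated this presumption as a hypothesis. We observe independent vectors
$$X_i\sim N(z_i\theta,I_p),\qquad Y_i\sim N(\sigma_i\eta,I_q),\qquad i\in[n],$$
with labels $z,\sigma\in\{-1,1\}^n$. Call subject $i$ a \emph{mismatch} if $z_i\ne\sigma_i$. When there are $m$ mismatches, let $\ell(z,\sigma)=(m\wedge(n-m))/n$. For $0\le\epsilon<1/2$, the problem is to test
\begin{equation}\label{eq:problem}
H_0:\ell(z,\sigma)=0\quad\mbox{vs.}\quad H_1:\ell(z,\sigma)>\epsilon .
\end{equation}
Thus $H_1$ says that $m\wedge(n-m)\ge k$, where throughout the paper $k=\lfloor n\epsilon\rfloor+1$. For given $p,q,\|\theta\|,\|\eta\|$, define
$$R_n(\psi,\epsilon)=\sup_{H_0}\E\psi+\sup_{H_1}\E(1-\psi),\qquad R_n(\epsilon)=\inf_\psi R_n(\psi,\epsilon),$$
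where the suprema run over the labels and over the directions of $\theta$ and $\eta$. A test is consistent if $R_n(\psi,\epsilon)\to0$. The infimum allows tests that know the two norms, but our tests will not use them. The problem with known means is the case $p=q=1$, since the projections onto $\theta$ and $\eta$ are then sufficient.

The main theorem of \cite{GM} concerns known means with $\|\theta\|^2$ and $\|\eta\|^2$ proportional to $\log n$, and $\epsilon=n^{-\beta}$. It gives a boundary $\beta^*$, made of five pieces, below which consistent testing is possible and above which it is not. When $p\vee q<n^{1-\delta}$, the boundary is attained there by estimating the means and projecting. This approach cannot settle the problem in higher dimensions. If $p\gg n\|\theta\|^2$, the direction of $\theta$ cannot be estimated, although the labels may still be recoverable. A lower bound that reveals $\theta$ then gives away too much.

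Our main result covers all dimensions. Define the effective signal-to-noise ratios (SNRs) $a,b\ge0$ by
\begin{equation}\label{eq:snr}
a^2=\frac{(\|\theta\|^4-p/n)_+}{\|\theta\|^2+p/n},\qquad b^2=\frac{(\|\eta\|^4-q/n)_+}{\|\eta\|^2+q/n}.
\end{equation}
A scalar equation, (\ref{eq:kappa}) below, defines a critical number of mismatches $\kappa=\kappa_n(a,b)$. Theorem \ref{thm:main} shows that for arbitrary $p$ and $q$, provided $\liminf(a\wedge b)>0$,
$$R_n(\epsilon)\to1\ \mbox{ if }\ k/\kappa\to0,\qquad R_n(\epsilon)\to0\ \mbox{ if }\ k/\kappa\to\infty .$$
We improve on \cite{GM} in three ways.
\begin{enumerate}
\item The phase diagram is obtained in every dimension. It is the known-mean diagram when $p\vee q=o(n\log n)$, and this range cannot be enlarged (Corollary \ref{cor:phase}).
\item The critical separation is located up to a constant factor instead of a factor $n^{o(1)}$, with no calibration of the SNRs. This sharpens the known-mean result as well. Three of the five pieces carry a power of $\log n$ (Proposition \ref{prop:order}).
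\item For $\epsilon=0$, we find the limit of the minimax error at the threshold (Theorem \ref{thm:exact}).
\end{enumerate}
We do not give a matching upper bound when $a\wedge b\to0$. In the window $k\asymp\kappa$ we find the limiting error only for $k=1$.

\paragraph{Related works}
The closest work is \cite{GM}. The reduction to a two-dimensional sparse mixture, the approximation (\ref{eq:approx}) and the function $\beta^*$ come from there. Sparse mixture detection goes back to \cite{Ing,DJ}. General boundaries for known null and signal distributions were derived from Hellinger asymptotics in \cite{CW,Kot}. Changes of communities in block models are tested in \cite{GVNS}.

For estimating the labels of one dataset, Ndaoud \cite{Nda} identified the squared SNR $\|\theta\|^4/(\|\theta\|^2+p/n)$, which is within $1$ of $a^2$, and the critical dimension $n\log n$. See \cite{LZZ,AFW} for spectral methods. His lower bound reveals all labels but one, which is not available when the mismatches may be anywhere. We use the interpolation method \cite{GT,BM,Mio} instead, together with the idea that a little side information decorrelates a posterior \cite{Mon,Eld}. Interpolation is usually applied to a free energy of order $n$. Here it is applied to a testing error, under an arbitrary prior on the labels. Our upper bound uses the rotational symmetry of a sample eigenvector, as in \cite{Paul,LZZ}. When $p/n$ has a positive finite limit, $a$ is the limiting cotangent of the angle between $z$ and the leading singular vector \cite{BN}.

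\paragraph{Paper organization}
Section \ref{sec:scalar} introduces $\kappa$ through the one-dimensional problem. Section \ref{sec:general} treats arbitrary dimensions, and Section \ref{sec:exact} treats exact equality. All proofs are in Section \ref{sec:proofs}.

\paragraph{Notation}
All parameters may depend on $n$, and limits are as $n\to\infty$. The matrices $X$ and $Y$ have rows $X_i^T$ and $Y_i^T$. We write $\Phi$ for the standard normal distribution function, $x_+=x\vee0$, and $x_n\asymp y_n$ if $x_n/y_n$ is bounded away from $0$ and $\infty$. The positive constants $c,C$ may change from line to line. They may depend on an assumed lower bound for the SNRs, but never on $n,p,q$.

\section{Testing with One-Dimensional Data}\label{sec:scalar}

\subsection{The Critical Number of Mismatches}

Let $U\sim N(za,1)$ and $V\sim N(\sigma b,1)$ be the data of one subject whose label $z$ is uniform on $\{-1,1\}$. Write $P$ for the law of $(U,V)$ when $\sigma=z$, and $Q$ for its law when $\sigma=-z$. Then $dQ/dP=L(aU,bV)$, abbreviated to $L$, where
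$$L(x,y)=\frac{\cosh(x-y)}{\cosh(x+y)}.$$
Since $e^{|x|}\le2\cosh x\le2e^{|x|}$, we have
\begin{equation}\label{eq:approx}
\big|\log L(x,y)+2\sgn(xy)(|x|\wedge|y|)\big|\le\log2 .
\end{equation}
For real $h\ge1$, put
$$f_h(l)=\frac{hl}{n+hl},\qquad J_h(a,b)=\E_Qf_h(L).$$
Here $f_h(L)$ is the posterior probability of a mismatch when the prior odds are $h/n$. The function $h\mapsto J_h$ is continuous and increasing, with values in $(0,1)$. So there is a unique $\kappa=\kappa_n(a,b)>0$ with
\begin{equation}\label{eq:kappa}
(1+\kappa)J_{1+\kappa}(a,b)=1 .
\end{equation}
In words, the posterior probabilities of $1+\kappa$ true mismatches add up to one on average. Far fewer than $\kappa$ mismatches cannot be seen.

\begin{proposition}\label{prop:scalar}
If $h\ge1$ and $h/\kappa_n(a,b)\to0$, then the total variation distance between $P^{\otimes n}$ and $((1-\frac hn)P+\frac hnQ)^{\otimes n}$ tends to $0$.
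\end{proposition}

\subsection{The Order of the Critical Number}

Lemma \ref{lem:kappa} below implies that $\kappa\asymp\sqrt n$ when $a\wedge b$ is bounded. For logarithmic SNRs, let $A\ge B>0$ be constants and set
$$r=\frac{2AB}{A+B},\qquad s=\frac{(A-B)^2}{2(A+B)} .$$
Define $\beta^*$ and $\alpha^*$ on five open regions as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
&Region&$\beta^*$&$\alpha^*$\\ \hline
I&$3B<A$, \ $B<1/8$&$1/2+2B$&$0$\\
II&$3B>A$, \ $5r+s<1$&$(1+3r-s)/2$&$1/4$\\
III&$(A+B)^2<2B$, \ $5r+s>1$&$2\sqrt{r(1-r-s)}$&$\sqrt{r/(1-r-s)}$\\
IV&$(A+B)^2>2B$, \ $1/8<B<1/2$&$2\sqrt{2B}-2B$&$\sqrt{B/2}$\\
V&$B>1/2$&$1$&\\ \hline
\end{tabular}
\end{center}
Extended by continuity, $\beta^*$ is the function $\beta^*(r,s)$ of \cite{GM}.

\begin{proposition}\label{prop:order}
Let $a^2=A\log n$ and $b^2=B\log n$. Then $\kappa\asymp n^{1-\beta^*}(\log n)^{\alpha^*}$ in regions I--IV, and $\kappa\to0$ in region V. For any $A\ge B>0$, if $a^2/\log n\to A$ and $b^2/\log n\to B$, then $1+\kappa=n^{1-\beta^*+o(1)}$.
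\end{proposition}

\section{Testing in Arbitrary Dimensions}\label{sec:general}

\subsection{A Comparison with One-Dimensional Data}

For a random variable $H\in\{0,1\}$ and data $\mathcal D$, let $\err(\mathcal D)$ be the smallest probability of error in predicting $H$ from $\mathcal D$. The next theorem says that $X$ is essentially no more informative than one-dimensional data whose squared SNR exceeds $a^2$ by a large constant.

\begin{thm}\label{thm:compare}
Let $H\in\{0,1\}$, $z\in\{-1,1\}^n$ and side data $\mathcal S$ have an arbitrary joint distribution. Independently of them, let $\theta$ be uniform on a sphere centered at $0$ in $\R^p$, and define $a$ by (\ref{eq:snr}). For $t\ge0$, let $X$ and $\wt X$ be obtained by adding independent standard Gaussian noise to $z\theta^T$ and to $\sqrt{a^2+t}\,z$, respectively. Then, with a universal constant $C$,
$$\err(X,\mathcal S)\ge\err(\wt X,\mathcal S)-C\big(e^{-t/16}+n^{-1/18}\big).$$
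\end{thm}

The additive loss matters. Adding a constant to $a^2$ changes $\kappa$ by a constant factor, while multiplying $a^2$ by $1+o(1)$ may change it by an unbounded factor.

\subsection{An Adaptive Test}

Let $u$ be a leading eigenvector of $XX^T$ with $\|u\|^2=n$. Its coordinates behave like a sample from $N(\pm\rho,1-\rho^2)$, which has fourth moment $3-2\rho^4$. Accordingly, define
$$\wh\rho=\Big(\frac32-\frac1{2n}\sum_{i=1}^nu_i^4\Big)_+^{1/4},\qquad\wh a=\frac{\wh\rho}{\sqrt{1-\wh\rho^2}},\qquad\wh x_i=\frac{\wh\rho\,u_i}{1-\wh\rho^2}.$$
Define $\wh b$ and $\wh y_i$ from $Y$ in the same way. Let $\wh\kappa=\kappa_n(\wh a,\wh b)$ and
$$T^\pm=\sum_{i=1}^nf_{1+\wh\kappa}\big(L(\wh x_i,\pm\wh y_i)\big).$$
The two signs correspond to the two ways of aligning the labels. For $M>0$, our test is
$$\psi_M=\mathbf 1\Big\{T^+\wedge T^->\wh\kappa+\frac12+\frac{M\wh\kappa}{1+\wh\kappa}\Big\}.$$
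It uses no sample splitting. It is unchanged when $X$ or $Y$ is rescaled, so the noise levels may be unknown too.

\subsection{The Separation Rate and the Phase Diagram}

\begin{thm}\label{thm:main}
Consider testing (\ref{eq:problem}) with arbitrary $p,q\ge1$. Let $a,b$ be given by (\ref{eq:snr}), and let $\kappa=\kappa_n(a,b)$.
\begin{enumerate}
\item If $k/\kappa\to0$, then $R_n(\epsilon)\to1$.
\item If $\liminf(a\wedge b)>0$ and $k/\kappa\to\infty$, then $R_n(\psi_M,\epsilon)\to0$ for $M=\sqrt{k/\wh\kappa}$. The same holds for any deterministic $M\to\infty$ with $M\le\log n$ and $M=o(k/\kappa)$.
\end{enumerate}
\end{thm}

Combining this with Proposition \ref{prop:order} gives the phase diagram, attained by a test that uses none of $\theta,\eta,\epsilon$.

\begin{corollary}\label{cor:phase}
Let $p,q$ be arbitrary. Suppose $a^2/\log n\to A$ and $b^2/\log n\to B$ with $A\ge B>0$, and $\epsilon=n^{-\beta}$ with $\beta\in(0,1)$. If $\beta<\beta^*(r,s)$, then $\psi_{\log n}$ is consistent. If $\beta>\beta^*(r,s)$, then $R_n(\epsilon)\to1$.
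\end{corollary}

We always have $0\le\|\theta\|^2-a^2\le1+p/n$. Hence not knowing the means costs only a constant factor when $p\vee q=O(n)$, and does not move the boundary when $p\vee q=o(n\log n)$. In contrast, let $\|\theta\|^2=\|\eta\|^2=r_0\log n$ and $p=q\sim c\,n\log n$. The boundary is then $\beta^*(r_0^2/(r_0+c),0)$. This is strictly below the known-mean boundary $\beta^*(r_0,0)$ for all $c>0$ and $0<r_0\le1/2$.

\section{Testing for Exact Equality}\label{sec:exact}

For $\epsilon=0$ and known means, \cite{GM} located the threshold at $\|\theta\|^2\wedge\|\eta\|^2\sim\frac12\log n$. We describe the whole transition, in every dimension. Let $\psi_{\rm exact}$ reject when $\wh x_i\wh y_i$ takes both signs among the subjects with $|\wh x_i|\wedge|\wh y_i|>\frac12\log n$.

\begin{thm}\label{thm:exact}
Let $p,q$ be arbitrary. Suppose $2a-\sqrt{2\log n}\to x$ and $2b-\sqrt{2\log n}\to y$ with $x,y\in[-\infty,\infty]$. Then
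$$R_n(0)\to1-\Phi(x)\Phi(y).$$
If $x,y>-\infty$, then $R_n(\psi_{\rm exact},0)$ has the same limit.
\end{thm}

\section{Proofs}\label{sec:proofs}

We state five lemmas in Section \ref{sec:lemmas}, use them to prove the results above, and prove them in Section \ref{sec:last}. Throughout,
$$\lambda=\|\theta\|^2,\qquad\gamma=p/n,\qquad\bar a^2=\frac{\lambda^2}{\lambda+\gamma}\in[a^2,a^2+1].$$

\subsection{Some Technical Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:filter}
Let $\xi,\xi'$ be bounded random vectors, $H\in\{0,1\}$ a random variable and $\mathcal G$ a $\sigma$-field. Let $(B_t)$ be an independent standard Brownian motion, and $\F_t=\mathcal G\vee\sigma(t'\xi+B_{t'}:t'\le t)$. With $w_t=\E[H|\F_t]$ and $\varphi\in C^2[0,1]$,
$$\frac d{dt}\E\varphi(w_t)=\frac12\E\big[\varphi''(w_t)\|\Cov(H,\xi|\F_t)\|^2\big],\qquad\frac d{dt}\E\|\E[\xi'|\F_t]\|^2=\E\fnorm{\Cov(\xi',\xi|\F_t)}^2 .$$
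Moreover, $\Cov(H,\xi|\F_t)=w_t(1-w_t)(\E[\xi|\F_t,H=1]-\E[\xi|\F_t,H=0])$.
\end{lemma}

\begin{lemma}\label{lem:kappa}
The following hold for large $n$, with $\kappa=\kappa_n(a,b)$.
\begin{enumerate}
\item $J_h\ge h/(n+h)$ and $\kappa\le\sqrt n$.
\item $\kappa_n$ is nonincreasing in each argument, and
$$|\log\kappa_n(a,b)-\log\kappa_n(a',b')|\le5\big(|a^2-a'^2|+|b^2-b'^2|\big).$$
\item $\kappa_n(a\wedge\log n,b\wedge\log n)\le\kappa+1/n$ and $\kappa_n(\log n,\log n)\le1/n$.
\item If $a\ge b$ and $c_1\le b\le2\log n$ for a constant $c_1>0$, then $(1+\kappa)^2\le(1-c)n$ and $(1+\kappa)b^2\le C\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sphere}
Suppose $p\ge n$ and $\bar a^2\le4\log n$. Put $\Gamma=\bar a^2+6$, and let $n\le N\le n(1+2/\Gamma)$. Let $\theta$ be uniform on the sphere of radius $\sqrt\lambda$, and $S=N\theta+\sqrt Ng$ with an independent $g\sim N(0,I_p)$. Then $\E(\|\E[\theta|S]\|^2-\Gamma)_+\le n^{-2}$ for $n$ larger than a universal constant.
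\end{lemma}

\begin{lemma}\label{lem:vector}
Suppose $a\ge c_0>0$. Choose the sign of $u$ so that $\iprod uz\ge0$, and let $a_\circ$ be the cotangent of the angle between $u$ and $z$. The following hold uniformly over $z$ and the direction of $\theta$.
\begin{enumerate}
\item There is a constant $c_1>0$ such that, with probability tending to $1$,
\begin{equation}\label{eq:angle}
a_\circ\ge c_1\quad\mbox{and}\quad a_\circ^2\ge(a\wedge\log n)^2-C .
\end{equation}
\item On an enlarged probability space there is $g\sim N(0,I_n)$, independent of $a_\circ$, such that for all $i\in[n]$ and $t\in\R$,
$$z_i\wh x_i=a_\circ\big(a_\circ+\omega_1+(1+\omega_2)g_i\big),\qquad\wh a(\wh a+t)=a_\circ\big(a_\circ+\omega_1'+(1+\omega_2')t\big).$$
Conditionally on $a_\circ$, the variables $\omega_1,\omega_2,\omega_1',\omega_2'$ are $O_\PP(n^{-1/2})$, uniformly over $a_\circ\ge c_1$.
\end{enumerate}
\end{lemma}

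\begin{lemma}\label{lem:perturb}
Let $a\ge b\ge c_1>0$, let $g,g'$ be independent $N(0,1)$ variables, and put $W=b^2+g^2+g'^2$. For $\omega\in\R^4$, define
$$\Lambda_\omega=\log L\Big(a\big(a+\omega_1+(1+\omega_2)g\big),\ b\big(b+\omega_3+(1+\omega_4)g'\big)\Big).$$
\begin{enumerate}
\item If $\|\omega\|_\infty\le1$, then $|\Lambda_\omega-\Lambda_0|\le C\|\omega\|_\infty W$.
\item If $0\le\varrho\le2e^{|\Lambda_0|}$, $\E\varrho=1$ and $0\le t\le1/4$, then $\E[\varrho e^{tW}]\le e^{Ctb^2}$ and $\E[\varrho e^{-tW}]\ge e^{-Ctb^2}$.
\end{enumerate}
\end{lemma}

Since $L(-x,-y)=L(x,y)=1/L(x,-y)$, the variable $L$ is distributed as $e^{\Lambda_0}$ under $P$ and as $e^{-\Lambda_0}$ under $Q$.

\subsection{Proofs of Proposition \ref{prop:scalar} and Proposition \ref{prop:order}}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
Let $\pi=h/n$. The squared Hellinger distance between $P$ and $(1-\pi)P+\pi Q$ is at most
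$$\E_P\frac{\pi^2(L-1)^2}{2+\pi(L-1)}\le\pi^2+\E_P\frac{\pi^2L^2}{1+\pi L}=\pi^2+\pi J_h .$$
For large $n$ we have $h\le\kappa$, so $J_h\le1/(1+\kappa)$. Since also $\kappa\le\sqrt n$, the right side is $o(1/n)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Let $T=-\sgn(UV)(a|U|\wedge b|V|)$, and let $h=n^{1-\beta}$ with $\beta\in[\frac12,1]$. By (\ref{eq:approx}),
$$J_h\asymp\E_Q[1\wedge n^{-\beta}e^{2T}]=2n^{-\beta}\int_{-\infty}^{\frac\beta2\log n}e^{2t}Q(T>t)\,dt .$$
For $t\ge0$, $Q(T>t)$ lies between $\Phi(a-t/a)\Phi(b-t/b)$ and twice this product. The range $t<0$ contributes at most a constant times what $t\in[0,1]$ does. Substitute $t=v\log n$ and use $\Phi(-x)\asymp e^{-x_+^2/2}/(1+x_+)$ to get
\begin{equation}\label{eq:laplace}
hJ_h\asymp n^{1-2\beta}\log n\int_0^{\beta/2}\frac{n^{4v-\Psi(v)}\,dv}{(1+(v-A)_+\sqrt{\log n})(1+(v-B)_+\sqrt{\log n})},
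\end{equation}
where
$$\Psi(v)=2v+\frac{(v-A)_+^2}{2A}+\frac{(v-B)_+^2}{2B}=\begin{cases}2v,&v\le B,\\(v+B)^2/(2B),&B\le v\le A,\\v^2/r+r+s,&v\ge A.\end{cases}$$
This function is increasing, convex and continuously differentiable. Define $v_0,v_1$ by $\Psi(v_0)=1$ and $\Psi'(v_1)=4$, so that $v_1=3B\wedge2r>B$. Regions I--V are, in order,
$$v_1<A\wedge v_0,\qquad A<v_1<v_0,\qquad A<v_0<v_1,\qquad B<v_0<A\wedge v_1,\qquad v_0<B .$$
In regions I--IV take $\beta=\beta^*-\alpha^*\log\log n/\log n$. Put $j=1$ in I and IV, and $j=2$ in II and III.

In regions I and II, $2\beta^*=1+4v_1-\Psi(v_1)>4v_1$. The integrand has a Gaussian peak of width $(\log n)^{-1/2}$ at the interior point $v_1$. So (\ref{eq:laplace}) is of order $(\log n)^{2\alpha^*+(1-j)/2}=1$.

In regions III and IV, $\beta^*=2v_0$ and $\alpha^*=j/\Psi'(v_0)$. The integral is dominated by an interval of length $1/\log n$ at its upper end. So (\ref{eq:laplace}) is of order $n^{1-\Psi(\beta/2)}(\log n)^{-j/2}\asymp1$.

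Since $J_h$ is increasing, $hJ_h\asymp1$ implies $1+\kappa\asymp h$. In region V, (\ref{eq:approx}) gives $L/n\to\infty$ in $Q$-probability, so $J_1\to1$ and $\kappa\to0$. Finally, Lemma \ref{lem:kappa} shows that $\log(1+\kappa)/\log n$ is Lipschitz in $(a^2,b^2)/\log n$, uniformly in $n$. The union of the five regions is dense, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

By enlarging $C$, we may assume that $t$ and $n$ are large. Since $\bar a^2\le a^2+1$, it suffices to prove the bound when $\wt X$ has squared SNR $\bar a^2+t+7$.

Two cases are immediate. If $p\le n$, then $\lambda\le\bar a^2+1$, and revealing $\theta$ reduces $X$ to one-dimensional data with squared SNR $\lambda$. If $\bar a^2\ge4\log n$, then $\sgn(\wt X)=z$ with probability at least $1-1/n$, so $\err(X,\mathcal S)\ge\err(z,\mathcal S)\ge\err(\wt X,\mathcal S)-1/n$. Assume from now on that $p\ge n$ and $\bar a^2\le4\log n$, and put $\Gamma=\bar a^2+6$.

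\medskip\noindent\textit{Step 1. The interpolation.}
Observe $z\theta^T$, $z$ and $\theta$ through three independent Brownian channels as in Lemma \ref{lem:filter}, up to times $t_1,t_2,t_3$ respectively. Let $\F$ be generated by these observations and $\mathcal S$, and let $w=\E[H|\F]$. For $\nu>0$, define
$$\varphi(w)=\sqrt{(w-1/2)^2+\nu^2},\qquad F(t_1,t_2,t_3)=\E\varphi(w).$$
Then $0\le\varphi''\le1/\nu$. Since $\err(\F)=\frac12-\E|w-\frac12|$, we also have
\begin{equation}\label{eq:smooth}
\tfrac12-\err(\F)\le F\le\tfrac12-\err(\F)+\nu .
\end{equation}
Given $\F$ and $H=j$, let $m_j$ and $\mu_j$ be the means of $z$ and $\theta$, and let $K_j$ be their cross-covariance matrix. Put $d=m_1-m_0$, $e=\mu_1-\mu_0$ and $\Omega=\frac12\varphi''(w)w^2(1-w)^2\le w(1-w)/\nu$. Lemma \ref{lem:filter} gives
$$\partial_1F=\E\big[\Omega\fnorm{d\mu_1^T+m_0e^T+K_1-K_0}^2\big],\quad\partial_2F=\E[\Omega\|d\|^2],\quad\partial_3F=\E[\Omega\|e\|^2].$$
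These derivatives are nonnegative. They are continuous by Bayes' formula and bounded convergence.

For $x\in[0,1]$, let $\delta=\delta(x)=\exp(-(t+\Gamma x)/8)+n^{-1/8}$. As $t$ and $n$ are large,
$$\Gamma\int_0^1\delta\,dx\le\Delta:=8\exp(-t/8)+\Gamma n^{-1/8}\le1/5,\qquad\delta\le1/30 .$$
Put $I(x)=\int_0^x(1+5\delta)$, so that $x\le I(x)\le x+1/\Gamma$. For $\zeta\in[0,n/\Gamma]$, consider the path
\begin{equation}\label{eq:path}
t_1=1-x,\qquad t_2=t+\Gamma I(x),\qquad t_3=\zeta+nI(x).
\end{equation}
We show that, on average over $\zeta$, $F$ can decrease only slightly along this path.

\medskip\noindent\textit{Step 2. A differential inequality.}
Let $\wh z$ be the vector of signs of the second channel at time $t_2$. Define
$$\xi_j=(\|m_j-\wh z\|^2-n\delta^2)_+,\qquad\xi_j'=(\|\mu_j\|^2-\Gamma)_+ .$$
We have $\|m_0\|^2\le n$ and $\|d\|^2\le4n$. Expanding the square and bounding the cross term $2\iprod d{m_0}\iprod{\mu_1}e$ gives
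$$\fnorm{d\mu_1^T+m_0e^T}^2\le\|\mu_1\|^2\Big[\|d\|^2+\frac{\iprod d{m_0}^2}{\delta n}\Big]+(1+\delta)n\|e\|^2 .$$
The bracket is at most $8n/\delta$. Writing $m_0=\wh z+(m_0-\wh z)$, it is also at most
$$(1+2\delta)\|d\|^2+\frac{2\iprod d{\wh z}^2}{\delta n}+\frac{8\xi_0}\delta .$$
Now use $\|\mu_1\|^2\le\Gamma+\xi_1'$, with the second bound for the term $\Gamma$ and the first for the term $\xi_1'$. Separate $K_1-K_0$ by the inequality $\fnorm{D+D'}^2\le(1+\delta)\fnorm D^2+(2/\delta)\fnorm{D'}^2$. For nonnegative $\F$-measurable $G_0,G_1$, we have
$$\E[w(1-w)(G_0+G_1)]\le\E[(1-w)G_0+wG_1]=\E G_H .$$
Together these facts yield
\begin{equation}\label{eq:diff}
\partial_1F\le(1+5\delta)(\Gamma\partial_2F+n\partial_3F)+\frac{C\mathcal E}{\nu\delta},
\end{equation}
where
$$\mathcal E=\frac\Gamma n\E\big[w(1-w)\iprod d{\wh z}^2\big]+\Gamma\,\E\xi_H+n\,\E\xi_H'+\E\fnorm{K_H}^2 .$$

\medskip\noindent\textit{Step 3. The four error terms.}
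Fix $x$. Whatever the law of $z$, the number $D$ of coordinates with $\wh z_i\ne z_i$ is binomial with parameters $n$ and $\Phi(-\sqrt{t_2})\le\exp(-t_2/2)\le\delta^4$.

First, $w(1-w)\iprod d{\wh z}^2$ is the conditional variance, given $\F$, of $\E[\iprod z{\wh z}|\F,H]$. Its expectation is therefore at most $\Var\iprod z{\wh z}=\Var(n-2D)\le4n\delta^4$.

Second, Jensen's inequality and Hoeffding's inequality give
$$\E\xi_H\le\E(4D-n\delta^2)_+\le4n\exp(-n\delta^4/32)\le\delta^4,$$
because $n^{-1/2}\le\delta^4\le\delta^2/8$.

Third, condition on $(\F,H,z)$. A sufficient statistic for $\theta$ is then the transposed first channel applied to $z$, plus the third channel. It has the form $S=N\theta+\sqrt Ng$ with $N=nt_1+t_3\in[n,n(1+2/\Gamma)]$. Hence $\mu_H=\E[\E[\theta|S]\,|\F,H]$. Jensen's inequality and Lemma \ref{lem:sphere} give $\E\xi_H'\le n^{-2}$.

Fourth, apply Lemma \ref{lem:filter} to the third channel, with $H$ included in $\mathcal G$. It gives $\partial_3\E\|m_H\|^2=\E\fnorm{K_H}^2$. For every $t_3$,
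$$0\le n-\E\|m_H\|^2=\E\|z-m_H\|^2\le\E\|z-\wh z\|^2\le4n\delta^4 .$$
So the average of $\E\fnorm{K_H}^2$ over $\zeta\in[0,n/\Gamma]$ is at most $4\Gamma\delta^4$.

Altogether, the average of $\mathcal E$ over $\zeta$ is at most $C\Gamma\delta^4$.

\medskip\noindent\textit{Step 4. Conclusion.}
By (\ref{eq:diff}), the derivative of $F$ along (\ref{eq:path}) is at least $-C\mathcal E/(\nu\delta)$. At $x=0$ we have $F\ge F(1,0,0)$. At $x=1$ the first channel is absent, so the third is independent of $H$ and the other data. There $F\le F(0,t+\Gamma+1,0)$. Integrating in $x$ and averaging over $\zeta$, we obtain
$$F(1,0,0)\le F(0,\bar a^2+t+7,0)+\frac C\nu\int_0^1\Gamma\delta^3dx\le F(0,\bar a^2+t+7,0)+\frac{C\Delta}\nu .$$
The endpoint of each channel is sufficient, so these two values of $F$ correspond to $(X,\mathcal S)$ and $(\wt X,\mathcal S)$. Take $\nu=\sqrt\Delta$ and use (\ref{eq:smooth}). Since $\Delta\le C(\exp(-t/8)+n^{-1/9})$, the theorem follows.\qed

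\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
Choose $t\to\infty$ so slowly that $e^{10t}k/\kappa\to0$. Put $a'=\sqrt{a^2+t}$, $b'=\sqrt{b^2+t}$ and $\kappa'=\kappa_n(a',b')$. By Lemma \ref{lem:kappa}, $k/\kappa'\to0$. Let $h=\sqrt{k\kappa'}$, so that $h/k\to\infty$ and $h/\kappa'\to0$.

Draw $H$, $z$ and the directions of $\theta$ and $\eta$ independently and uniformly. If $H=0$, let $\sigma=z$. If $H=1$, obtain $\sigma$ by flipping each $z_i$ independently with probability $h/n$. In the latter case $H_1$ holds with probability tending to $1$, since $k=o(h)$ and $h\le\sqrt n$. Hence $R_n(\epsilon)\ge2\err(X,Y)-o(1)$.

Apply Theorem \ref{thm:compare} to $X$ with side data $Y$, and then to $Y$ with side data $\wt X$. This gives
\begin{equation}\label{eq:reduce}
\err(X,Y)\ge\err(\wt X,\wt Y)-o(1),
\end{equation}
where $\wt X,\wt Y$ are one-dimensional with SNRs $a',b'$. By Proposition \ref{prop:scalar}, $\err(\wt X,\wt Y)\to1/2$.
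\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
The test does not depend on the signs of the eigenvectors. Apply Lemma \ref{lem:vector} to both datasets, writing $b_\circ,g',\omega_3,\omega_4,\omega_3',\omega_4'$ for the quantities attached to $Y$. Condition on $(a_\circ,b_\circ)$. It suffices to treat arbitrary deterministic sequences $a_\circ,b_\circ$ that satisfy (\ref{eq:angle}) and its analogue, and arbitrary sequences of labels. We pass to subsequences freely, and assume $a_\circ\ge b_\circ$ by symmetry.

Let $\kappa_\circ=\kappa_n(a_\circ,b_\circ)$, $h=1+\kappa_\circ$ and $\wh h=1+\wh\kappa$. Parts 2 and 3 of Lemma \ref{lem:kappa} give $\kappa_\circ\le C(\kappa+1/n)=o(k)$. In both cases below we will see that $\wh\kappa\le2\kappa_\circ+n^{-1/4}$ with probability tending to $1$. For either choice of $M$, this implies
\begin{equation}\label{eq:M}
M\to\infty\quad\mbox{and}\quad M\wh\kappa/k\to0\quad\mbox{in probability.}
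\end{equation}
Let $m$ be the number of mismatches. Passing from $T^+$ to $T^-$ exchanges the roles of matches and mismatches. So it is enough to show that, with probability tending to $1$, $T^+$ is below the threshold when $m=0$ and above it when $m\ge k$.

\medskip\noindent\textit{Case 1. $b_\circ>2\log n$.}
With probability tending to $1$, we have $\wh a\wedge\wh b\ge\log n$, and $z_i\wh x_i\wedge\sigma_i\wh y_i\ge(\log n)^2$ for all $i$. Then $\wh\kappa\le1/n$ by Lemma \ref{lem:kappa}, and $T^+=m+o(1)$ by (\ref{eq:approx}). The threshold is at least $\frac12$ and equals $\frac12+o_\PP(k)$, so both claims hold.

\medskip\noindent\textit{Case 2. $b_\circ\le2\log n$.}
Use the notation of Section \ref{sec:scalar} and Lemma \ref{lem:perturb} with SNRs $(a_\circ,b_\circ)$. A subscript $i$ means evaluation at $(g_i,g_i')$. Then
$$T^+=\sum_if_{\wh h}(e^{z_i\sigma_i\Lambda_{\omega,i}}).$$
We compare it with the sum of independent variables $T_\circ=\sum_iF_i$, where $F_i=f_h(e^{z_i\sigma_i\Lambda_{0,i}})$.

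Write $f=f_h(L)$, $\vartheta=\kappa_\circ/h$ and $D=m/h$. We have $\E_Qf=1/h$ and $nf=hL(1-f)$. Hence
$$n\E_Pf=h\E_Q(1-f)=\kappa_\circ,\qquad n\E_Pf^2=h\E_Q[f(1-f)]\le\vartheta,\qquad\Var_Qf\le\vartheta/h .$$
It follows that
\begin{equation}\label{eq:ideal}
\E T_\circ=\kappa_\circ+D(1-h\kappa_\circ/n),\qquad\Var T_\circ\le\vartheta(1+D).
\end{equation}

Let $\delta=K/\sqrt n$ for a constant $K$, and work on the event $\|\omega\|_\infty\vee\|\omega'\|_\infty\le\delta$. Its probability is arbitrarily close to $1$ when $K$ is large. Part 2 of Lemma \ref{lem:perturb} applies to $\varrho_0=e^{\Lambda_0}$. It also applies to $\varrho_1=f_h(e^{-\Lambda_0})/J_h$, because $J_h\ge h/(2n)$. Note that $\log f_h(l)$ is $1$-Lipschitz in $\log l$ and in $\log h$.

The number $J_h(\wh a,\wh b)$ is the integral of $f_h(e^{-\Lambda_{\omega'}})$ over a fresh pair $(g,g')$. By Lemma \ref{lem:perturb} with $\varrho_1$, it is within a factor $\exp(C\delta b_\circ^2)$ of $1/h$. Since $J_h(\wh a,\wh b)$ increases in $h$ and $J_{\wh h}(\wh a,\wh b)=1/\wh h$, we get
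\begin{equation}\label{eq:hhat}
|\log\wh h-\log h|\le C\delta b_\circ^2=O(n^{-1/2}\log^2n).
\end{equation}
This proves the bound on $\wh\kappa$ promised above. It also gives
$$|T^+-T_\circ|\le\sum_iF_i(e^{C\delta W_i}-1),$$
and the right side no longer involves $\omega$. We have $F_i\le(h/n)\varrho_{0,i}$ for a match and $F_i=\varrho_{1,i}/h$ for a mismatch. So the right side has expectation at most $C\delta b_\circ^2(h+D)$. Also $|\wh\kappa-\kappa_\circ|\le C\delta b_\circ^2h$ by (\ref{eq:hhat}).

If $\kappa_\circ\ge1$, then $b_\circ^2h/\sqrt n\le C\vartheta$ by part 4 of Lemma \ref{lem:kappa}. If $\kappa_\circ<1$, then $b_\circ^2h/\sqrt n=o(1)$. Combining these bounds with (\ref{eq:ideal}), we arrive at
\begin{equation}\label{eq:expand}
T^+-\wh\kappa=D(1-h\kappa_\circ/n)+O_\PP\big(\sqrt{\vartheta(1+D)}\big)+o_\PP(1+D).
\end{equation}

Suppose $m=0$. If $\vartheta\to0$, then (\ref{eq:expand}) is $o_\PP(1)$ and so falls below $\frac12$. If $\vartheta$ stays away from $0$, then (\ref{eq:expand}) is $O_\PP(1)$, while $M\wh\kappa/\wh h=M(\vartheta+o_\PP(1))\to\infty$. In both cases $T^+$ is below the threshold.

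Suppose $m\ge k$. Then $\vartheta/D=\kappa_\circ/m\to0$ and $D\ge k/(1+\kappa_\circ)\ge1-o(1)$. Hence the error terms in (\ref{eq:expand}) are $o_\PP(D)$. So is $M\wh\kappa/\wh h$, by (\ref{eq:M}) and (\ref{eq:hhat}). It remains to check that
$$D\big(1-h\kappa_\circ/n-o_\PP(1)\big)>\tfrac12 .$$
If $D\to\infty$, this holds because $h\kappa_\circ\le(1-c)n$. If $D$ is bounded, then $\vartheta\to0$, so $\kappa_\circ\to0$ and the left side is at least $1-o_\PP(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Let $a_*=\sqrt{(\log n)/2}$. The function
$$\chi(v)=v-\frac{\log n}{2v}=(v-a_*)(1+a_*/v),\qquad v>0,$$
is increasing, and $\chi(v_n)\to x$ whenever $2(v_n-a_*)\to x\in[-\infty,\infty]$.

\begin{proof}[Proof of Theorem \ref{thm:exact} (lower bound)]
Use the prior from the proof of Theorem \ref{thm:main}, except that under $H=1$ exactly one label, chosen uniformly, is flipped. Take $t=\log\log n$. Then $a',b'\to\infty$, $\chi(a')\to x$ and $\chi(b')\to y$. Define $P,Q,L$ with SNRs $a',b'$. By (\ref{eq:reduce}),
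$$R_n(0)\ge\E\Big[1\wedge\frac1n\sum_{i=1}^nL_i\Big]-o(1),$$
where the $L_i$ are independent copies of $L$ under $P$. For every fixed $(g,g')$ and large $n$, (\ref{eq:approx}) gives
$$-\Lambda_0-\log n=2\min\{a'(g+\chi(a')),\ b'(g'+\chi(b'))\}+O(1).$$
This tends to $+\infty$ if $g>-x$ and $g'>-y$, and to $-\infty$ almost everywhere else. Consequently $\frac1n\sum_iL_i\indc{L_i\le n}$ has mean $Q(L\le n)\to1-\Phi(x)\Phi(y)$, and variance at most $\E_Q[(L/n)\indc{L\le n}]\to0$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} (upper bound)]
Since $R_n(0)\le1$, we may assume $x,y>-\infty$. Then Lemma \ref{lem:vector} applies to both datasets.

Under $H_0$, rejection requires some $i$ with $z_i\wh x_i<-\frac12\log n$ or $\sigma_i\wh y_i<-\frac12\log n$. The first inequality implies
$$\omega_1+(1+\omega_2)g_i<-a_\circ-\frac{\log n}{2a_\circ}\le-\sqrt{2\log n}.$$
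Outside an event of vanishing probability, this forces $g_i<-\sqrt{2\log n}+n^{-1/3}$. Since $n\Phi(-\sqrt{2\log n}+n^{-1/3})\to0$, and the same argument applies to $Y$, the Type-I error vanishes.

Call subject $i$ clear if $z_i\wh x_i\wedge\sigma_i\wh y_i>\frac12\log n$. For a given $i$, this means that $g_i>-\chi(a_\circ)+o_\PP(1)$ and $g_i'>-\chi(b_\circ)+o_\PP(1)$. Along sequences satisfying (\ref{eq:angle}), $\liminf\chi(a_\circ)\ge x$ and $\liminf\chi(b_\circ)\ge y$. Hence, for fixed $j$, any $j$ given subjects include a clear one with probability at least $1-(1-\Phi(x)\Phi(y))^j-o(1)$.

Under $H_1$ the test rejects if there are both a clear match and a clear mismatch. One of these two groups has at least $n/2$ members, so it contains a clear subject with probability tending to $1$. The other is nonempty, so it contains one with probability at least $\Phi(x)\Phi(y)-o(1)$.
\end{proof}

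\subsection{Proofs of Technical Lemmas}\label{sec:last}

\begin{proof}[Proof of Lemma \ref{lem:filter}]
For a signal that is constant in time, the filtering equation of \cite{FKK} reads $d\E[\xi'|\F_t]=\Cov(\xi',\xi|\F_t)\,d\bar B_t$, where $\bar B$ is an $(\F_t)$-Brownian motion. It applies in particular to $\xi'=H$. It\^o's formula gives both derivatives. The covariance identity follows by conditioning on $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
1. We have $J_h=\E_P[Lf_h(L)]$, and $l\mapsto lf_h(l)$ is convex. Jensen's inequality gives $J_h\ge h/(n+h)$. At $h=1+\kappa$ this says $\kappa(1+\kappa)\le n$.

2. Let $\PP(H=1)=\pi=h/(n+h)$. Draw $(U,V)$ from $Q$ if $H=1$ and from $P$ otherwise. Then $w=\E[H|U,V]=f_h(L)$, and
$$\E w^2=\pi J_h,\qquad\E[w(1-w)]=\pi(1-J_h).$$
Observing $U$ is equivalent to observing the label $z$ through a Brownian channel for time $a^2$. By Lemma \ref{lem:filter},
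$$0\le\frac{\partial\E w^2}{\partial(a^2)}\le4\E[w^2(1-w)^2]\le\min\{4\E w^2,\ \E[w(1-w)]\}.$$
So $G_h=(1-J_h)/J_h$ satisfies $-5\le\partial\log G_h/\partial(a^2)\le0$. Also $G_h$ decreases in $h$, and (\ref{eq:kappa}) reads $\kappa=G_{1+\kappa}$. Let primes denote quantities at $(a',b)$ with $a'\ge a$. From $G'\le G$ we get $\kappa'\le\kappa$, and then $\kappa'=G'_{1+\kappa'}\ge G'_{1+\kappa}\ge e^{-5(a'^2-a^2)}\kappa$. The argument for $b$ is the same.

3. Now let primes denote quantities at the capped SNRs. The sign of an observation with SNR $\log n$ equals its label except with probability $\Phi(-\log n)$. So the capped data can be used to simulate the original data, up to an event of probability $2\Phi(-\log n)$. The quantity $\pi(1-J_h)$ is the minimal mean squared error in predicting $H$, and $\pi\ge1/(n+1)$. Therefore $J_h'\ge J_h-n^{-3}$ for all $h\ge1$. As $\kappa'\ge\kappa$,
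$$\frac1{1+\kappa'}\ge J'_{1+\kappa}\ge\frac1{1+\kappa}-n^{-3},$$
and part 1 gives $\kappa'-\kappa\le4n^{-2}$. When $a=b=\log n$, the predictor $\indc{UV<0}$ shows that $J_h\ge1-n^{-3}$, so $\kappa\le1/n$.

4. Let $\pi_0=P(UV<0)=1-Q(UV<0)$. Then $1-2\pi_0=(2\Phi(a)-1)(2\Phi(b)-1)\ge c$ and $\pi_0\le2\Phi(-b)\le e^{-b^2/2}$. Take $h=1+\kappa\le2\sqrt n$, and apply Jensen's inequality as in part 1, conditionally on the sign of $UV$. This gives
$$\frac n{h^2}=\frac{nJ_h}h\ge\frac{(1-\pi_0)^2}{\pi_0+2n^{-1/2}}+\frac{\pi_0^2}{1-\pi_0+2n^{-1/2}} .$$
The first fraction is at least $cb^4$ when $b\le2\log n$, which proves the second claim. If $\pi_0\le1/8$, the right side exceeds $2$. Otherwise it equals $1+(1-2\pi_0)^2/(\pi_0(1-\pi_0))-o(1)\ge1+c$. This proves the first claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
We may assume $\lambda>0$. Given $S$, the cosine $v$ of the angle between $\theta$ and $S$ has density proportional to $e^{yv}(1-v^2)^{(p-3)/2}$, with $y=\sqrt\lambda\|S\|$. Let $\bar v$ be its mean, so that $\|\E[\theta|S]\|=\sqrt\lambda\,\bar v$. Integration by parts gives the classical bound (see \cite{Amos})
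$$(p-1)\bar v=y\,\E[1-v^2|S]\le y(1-\bar v^2).$$
Put $v_0=\bar a/\sqrt\lambda$, for which $v_0/(1-v_0^2)=\sqrt{\lambda(\lambda+\gamma)}/\gamma$. If $\bar v>v_0$, then
$$\frac{\bar v}{v_0}\le\frac{\bar v/(1-\bar v^2)}{v_0/(1-v_0^2)}\le\frac p{p-1}\cdot\frac{\|S\|}{n\sqrt{\lambda+\gamma}} .$$
We have $\E\|S\|^2=N^2\lambda+Np\le N^2(\lambda+\gamma)$. By Gaussian concentration, $\|S\|\le N\sqrt{\lambda+\gamma}+\sqrt NG$, where $G\ge0$ and $\PP(G>x)\le e^{-x^2/2}$. Since $\gamma\ge1$ and $\bar a^2(N/n)^2\le\Gamma-1$, in all cases
$$\|\E[\theta|S]\|^2\le(\Gamma-1)\Big(\frac n{n-1}\Big)^2\Big(1+\frac G{\sqrt n}\Big)^2 .$$
The right side exceeds $\Gamma$ only if $G\ge c\sqrt n/\log n$. Integrating the tail of $G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vector}]
1. The assumption implies $\lambda\ge\bar a^2\ge c_0^2$ and $\gamma/\lambda^2\le1/(1+c_0^2)$. Rotate $\R^n$ so that $z/\sqrt n$ is the first basis vector. Then $X$ has first row $S^T$, where $S\sim N(\sqrt n\theta,I_p)$. Its other rows form an independent standard Gaussian matrix $Z$. Put $v=ZS/\|S\|\sim N(0,I_{n-1})$. We have
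$$\|S\|^2=n(\lambda+\gamma)+O_\PP\big(\sqrt{n(\lambda+\gamma)}\big),\qquad\|v\|^2=n+O_\PP(\sqrt n).$$
By \cite[Theorem II.13]{DS}, the square roots of the eigenvalues of $ZZ^T$ lie between $\sqrt p-\sqrt n-O_\PP(1)$ and $\sqrt p+\sqrt n+O_\PP(1)$. Let $\wh\lambda$ be the largest eigenvalue of $XX^T$. When $\wh\lambda>\opnorm Z^2$, the last $n-1$ rows of the eigenvector equation give
\begin{equation}\label{eq:tan}
1/a_\circ=\|S\|\,\|(\wh\lambda I-ZZ^T)^{-1}v\| .
\end{equation}

To bound $\wh\lambda$ from below, we use the bidiagonal model of \cite{BV}. Alternating Householder reflections on the right and the left reduce $X$ to a lower bidiagonal matrix $B$. Its diagonal entries are distributed as $\|S\|,\chi_{p-1},\chi_{p-2},\dots$, and its subdiagonal entries as $\chi_{n-1},\chi_{n-2},\dots$. By passing to subsequences, assume that either $p$ is bounded or $p\to\infty$. Take $j_0=2$ in the first case, and let $j_0$ be a large constant in the second. Up to $o_\PP(\lambda)$, the leading $j_0\times j_0$ block of $BB^T/n-\gamma I$ agrees with that of the infinite symmetric tridiagonal matrix $\mathcal J$ with
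$$\mathcal J_{11}=\lambda,\qquad\mathcal J_{12}=\sqrt{\lambda+\gamma},\qquad\mathcal J_{jj}=1,\qquad\mathcal J_{j,j+1}=\sqrt\gamma\quad(j\ge2).$$
The sequence $x_1=1$, $x_j=\bar a^{-1}(\sqrt\gamma/\lambda)^{j-2}$ for $j\ge2$, is an eigenvector of $\mathcal J$ with eigenvalue $1+\lambda+\gamma/\lambda$. Since $\opnorm{\mathcal J}\le C\lambda$, truncating it after $j_0$ terms changes its Rayleigh quotient by at most $C\lambda(\sqrt\gamma/\lambda)^{j_0-1}$. Therefore
$$\frac{\wh\lambda-\opnorm Z^2}{n\lambda}\ge\Big(1-\frac{\sqrt\gamma}\lambda\Big)^2-C\Big(\frac{\sqrt\gamma}\lambda\Big)^{j_0-1}-o_\PP(1)\ge c-o_\PP(1),$$
where for bounded $p$ we used $\gamma\to0$. By (\ref{eq:tan}), $a_\circ\ge c\bar a\ge c_1$ with probability tending to $1$.

For the second bound in (\ref{eq:angle}) we may assume $\bar a\ge7$. Put $E=ZZ^T-pI$ and $\Delta=\wh\lambda-p$. Then $\Delta\ge\|S\|^2-p=n\lambda(1+O_\PP(n^{-1/2}))$ and $\opnorm E\le n(2\sqrt\gamma+1)(1+o_\PP(1))$. Since $\sqrt\gamma\le\lambda/\bar a$ and $1\le\lambda/\bar a^2$, with probability tending to $1$ we have $\opnorm E/\Delta\le3/\bar a\le1/2$.

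Splitting the rows of $Z$ along $S$ and its orthogonal complement shows that $\|Z^Tv\|^2=\|v\|^2(\|v\|^2+\chi^2_{p-1})$. Hence
$$\frac{v^TEv}{\Delta\|v\|^2}=\frac{\|v\|^2+\chi_{p-1}^2-p}\Delta\le\bar a^{-2}+O_\PP(n^{-1/2}).$$
Apply the inequality $(1-x)^{-2}\le1+2x+8x^2$, valid for $|x|\le1/2$, to $E/\Delta$ in (\ref{eq:tan}). It yields
$$a_\circ^{-2}\le\frac{\|S\|^2\|v\|^2}{\Delta^2}\big(1+74\bar a^{-2}+O_\PP(n^{-1/2})\big)\le\bar a^{-2}(1+74\bar a^{-2})\big(1+O_\PP(n^{-1/2})\big).$$
Thus $a_\circ^2\ge(\bar a^2-74)_+(1-O_\PP(n^{-1/2}))$, which implies the claim because $\bar a\ge a$.

2. Let $\rho=\iprod uz/n$ and $\tau=\sqrt{1-\rho^2}$, so that $a_\circ=\rho/\tau$. The law of $X$ is invariant under rotations of $\R^n$ that fix $z$, and $\wh\lambda$ is almost surely simple. So the direction of $u-\rho z$ is uniform on the unit sphere of $z^\perp$ and independent of $\rho$. We may therefore write
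$$z_iu_i=\rho+\tau\wt g_i,$$
where $\wt g$ is obtained from a vector $g\sim N(0,I_n)$, independent of $\rho$, by standardizing it to empirical mean $0$ and variance $1$. The empirical third and fourth moments of $\wt g$ are $O_\PP(n^{-1/2})$ and $3+O_\PP(n^{-1/2})$. Expanding the fourth power gives
$$\frac1n\sum_iu_i^4=3-2\rho^4+O_\PP(\tau^3n^{-1/2}).$$
When $a_\circ\ge c_1$, $\rho$ is bounded away from $0$. So both $\wh\rho/\rho$ and $(1-\wh\rho^2)/\tau^2$ are $1+O_\PP(\tau n^{-1/2})$. Hence
$$z_i\wh x_i=(1+e_1)a_\circ(a_\circ+\wt g_i),\qquad\wh a=(1+e_2)a_\circ,$$
with $e_1,e_2=O_\PP(\tau n^{-1/2})$. The two representations follow, because $\tau a_\circ\le1$ and the empirical mean and variance of $g$ are within $O_\PP(n^{-1/2})$ of $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
1. Both partial derivatives of $\log L(x,y)$ are bounded by $2$ in absolute value. For $x>|y|$ we also have
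$$|\partial_x\log L|=|\tanh(x-y)-\tanh(x+y)|\le2e^{-2(x-|y|)} .$$
Let $\delta=\|\omega\|_\infty$. Along the segment from $0$ to $\omega$, the second argument of $L$ moves by at most $\delta b(1+|g'|)\le C\delta W$. The first moves by at most $\delta a(1+|g|)\le C\delta a\sqrt W$. This proves the claim when $a\le K\sqrt W$ for a constant $K$. On the whole segment, $x-|y|\ge a^2-Ca\sqrt W$. If $a>K\sqrt W$ and $K$ is large enough, then $x-|y|\ge a^2/2$. The first argument then contributes at most $C\delta a\sqrt We^{-a^2}\le C\delta W$.

2. Since $L(x,0)=1$, we have $|\Lambda_0|\le2b^2+2b|g'|$. Hence
$$\E[\varrho e^{W/4}]\le2e^{9b^2/4}\,\E e^{2b|g'|+(g^2+g'^2)/4}\le e^{Cb^2}.$$
Under the probability measure with density $\varrho$, Jensen's inequality gives $\E[\varrho e^{tW}]\le(\E[\varrho e^{W/4}])^{4t}$ and $\E[\varrho e^{-tW}]\ge1/\E[\varrho e^{tW}]$.
\end{proof}

\end{document}
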